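\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\def\pf{\noindent{\it Proof. }}
\def\qed{\hfill$\square$\par\medskip}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fe{\mathfrak e}
\def\fg{\mathfrak g}
\def\fh{\mathfrak h}
\def\fk{\mathfrak k}
\def\fn{\mathfrak n}
\def\fq{\mathfrak q}
\def\fs{\mathfrak s}
\def\fu{\mathfrak u}
\def\fz{\mathfrak z}
\def\fsl{\mathfrak{sl}}
\def\fsu{\mathfrak{su}}
\def\fsp{\mathfrak{sp}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\Ind{\operatorname{Ind}}
\def\red{/\!\!/}
\def\one{\mathbf 1}
\def\hK{\widehat K}
\def\hL{\widehat L}

\begin{document}
\title{Homogeneous symplectic manifolds up to symplectomorphism\\ and their classification in dimension four}
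\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a global normal form for all homogeneous symplectic manifolds $G/H$, with no assumption on the connected Lie group $G$ or on the stabilizer $H$. Each of them is a symplectic reduction of the product of a twisted cotangent bundle of a compact group, a Hermitian vector space and a covering of a coadjoint orbit of a semisimple group. We then classify the homogeneous symplectic $4$-manifolds up to symplectomorphism. They form twenty explicit families, and we give complete invariants. Finally, we prove that all of them carry a homogeneous locally symmetric Fedosov structure, with exactly one exception, which carries no homogeneous Fedosov structure at all.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

A connected symplectic manifold $(M,\omega)$ is \emph{homogeneous} if some connected finite-dimensional Lie group $G$ acts on it transitively by symplectomorphisms. For a given group, the Kirillov--Kostant--Souriau theorem describes such manifolds locally as coadjoint orbits of a central extension. Alekseevsky and Santi \cite{AS} ask instead for the homogeneous symplectic manifolds of a given \emph{dimension}. Their work shows the difficulty: already in dimension four, the transitive Lie algebras have arbitrarily large dimension and order. They classify these algebras under splitting, polynomiality and primitivity hypotheses, and find that most of the resulting actions preserve no connection.

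We treat this problem at the level of the symplectic manifolds themselves, without any such hypothesis. The groups that enter our answer have dimension bounded in terms of $\dim M$.

Let $K$ be a compact connected Lie group and $\sigma$ a bi-invariant $2$-form on $K$. We write $T^*_\sigma K=K\times\fk^*$ for the cotangent bundle with the canonical form plus the pull-back of $\sigma$. A \emph{character} of a Lie algebra is a real linear form vanishing on the derived algebra.

\begin{Def}
A {\rm standard manifold} of $K$ is a reduced space
\begin{equation}\label{eq:standard}
(T^*_\sigma K\times V\times\cO)\red L\,,
\end{equation}
with $K$ acting by left translations, where:
\begin{enumerate}
\item $L$ is a Lie group with a covering homomorphism $l\mapsto\bar l$ onto a closed subgroup of $K$. It acts on $T^*_\sigma K$ by $(k,\nu)\mapsto(k\bar l^{-1},\Ad^*_{\bar l}\nu+\chi_l)$, for some characters $\chi_l$ of $\fk$;
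\item $V$ is a Hermitian vector space, on which $L$ acts by unitary affine maps;
\item $\cO$ is a connected covering of a coadjoint orbit of a real semisimple Lie algebra $\fs$ (possibly zero). The group $L$ acts on $\cO$ by lifts of automorphisms of $\fs$ which commute with a fixed Cartan involution;
\item the reduction is taken at the zero level of an equivariant moment map, and $L$ acts freely and properly on this level.
\end{enumerate}
\end{Def}

\begin{Th}\label{thm:1}
Let a connected Lie group $G$ act transitively and effectively on $(M,\omega)$. There is a connected Lie group $G^+\supset G$ of symplectomorphisms such that $M$ is equivariantly symplectomorphic to a standard manifold of a maximal compact subgroup $K\subset G^+$.

If $\pi_1(M)$ is finite, one can take $G^+=G$, $\sigma=0$, $\chi_l=0$, and $L$ compact and acting linearly on $V$.
\end{Th}

The first consequence extends to all homogeneous symplectic manifolds a property known for the compact ones. The second is a necessary and sufficient condition in every dimension.

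\begin{Cor}\label{cor:kahler}
For any compact subgroup of $G$, the form $\omega$ is the K\"ahler form of a K\"ahler structure on $M$ invariant under that subgroup.
\end{Cor}

\begin{Cor}\label{cor:levi}
Assume $\pi_1(M)$ is finite. Then $(M,\omega)$ is homogeneous under a group with compact Levi factor if and only if it is symplectomorphic to $(T^*K\times V\times\cO)\red L$, where $K$ is compact and connected, $L\subset K$ is closed, $V$ is a unitary $L$-module and $\cO$ is a connected coadjoint orbit of $L$.
\end{Cor}

We now turn to dimension four. Below, $\R^{2n}$ and its open subsets have the standard form, $T^*_aS^2$ is the twisted cotangent bundle with period $a$, and $T^*B\setminus0$ is the complement of the zero section.

\begin{Th}\label{thm:2}
A connected symplectic $4$-manifold is homogeneous if and only if it is symplectomorphic to one of the following:
\begin{enumerate}
\item $\C P^2$, \ $S^2\times S^2$, \ $\R^4$, \ $S^2\times\R^2$, \ the blow-up of $\C^2$ at the origin, \ $T^*_aS^2$ with $a\geq0$, \ $\R^4\setminus0$;
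\item $T^*\R P^2$, \ $T^*S^2\setminus0$, \ $T^*\R P^2\setminus0$;
\item $S^2\times T^*S^1$, \ $S^2\times(\R^2\setminus0)$, \ $S^2\times T^2$;
\item the symplectic products $T^*S^1\times\R^2$, \ $(\R^2\setminus0)\times\R^2$, \ $T^2\times\R^2$;
\item $T^2\times D\subset T^*T^2$, where $D\subset\R^2$ is the plane, an open half-plane, or an open sector of angle less than $\pi$ with sides of rational direction;
\item $T^3\times\R$, \ $T^3\times\R_+$, \ $T^4$, that is, the quotients of $\R^4$ or of an open half-space by a discrete group of translations of rank at least $3$.
\end{enumerate}
There are no repetitions between these twenty families. Within a family, a complete invariant is the class of $D$ modulo translations and $\mathrm{GL}_2(\Z)$ in item 5, the isomorphism class of the lattice with its skew form in item 6, and the unordered list of areas of the indicated closed surfaces (line, exceptional curve, zero section, compact factors) in the other items.
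\end{Th}

A \emph{Fedosov structure} is a torsion free symplectic connection. It is homogeneous if it is preserved by a transitive group of symplectomorphisms. Although most of the actions in \cite{AS} preserve no connection, this can almost always be remedied by changing the group.

\begin{Th}\label{thm:3}
Every homogeneous symplectic $4$-manifold other than $T^*\R P^2\setminus0$ carries a homogeneous Fedosov structure with parallel curvature. The manifold $T^*\R P^2\setminus0$ carries no homogeneous Fedosov structure.
\end{Th}

These theorems classify manifolds. We do not list all transitive groups, or all invariant connections, on each of them.

Normal forms were known for several special classes. Zwart and Boothby \cite{ZB} proved that a compact homogeneous symplectic manifold is the product of a torus and a flag manifold. Pedersen \cite{Pe} constructed global Darboux coordinates on simply connected coverings of orbits of solvable groups. For semisimple groups, Hermitian symmetric spaces are covered by McDuff \cite{McD}, holomorphic orbits by Deltour \cite{De}, and hyperbolic orbits by Azad, van den Ban and Biswas \cite{ABB}.

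Our proof has three steps. We first enlarge $G$ so that the stabilizer has finitely many components. We then write the universal covering as an induced space in the sense of Kazhdan, Kostant and Sternberg \cite{KKS}. This step is the symplectic form of Mackey's analysis, due to Duflo \cite{Du} and Ziegler \cite{Zi}; we include proofs, since we must keep track of the deck group. Finally, an induced space depends only on a principal bundle and a fibre, as observed by Weinstein \cite{We}. This allows us to replace $G$ by a compact group, using a refinement of the Mostow fibration \cite{Mo}. These steps occupy \S\ref{sec:2} and \S\ref{sec:3}. Theorems \ref{thm:2} and \ref{thm:3} are proved in \S\ref{sec:4} and \S\ref{sec:5}.

\section{Structure of transitive symplectic actions}\label{sec:2}

The identity component of a Lie group $Q$ is denoted by $Q^0$.

\subsection{Enlargement of the transitive group}

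\begin{Lem}\label{lem:enlarge}
A connected Lie group acting transitively and effectively on $(M,\omega)$ is contained in a connected Lie group $G^+$ of symplectomorphisms whose stabilizer has finitely many components.
\end{Lem}
\pf Let $G$ be the universal covering of the given group and write $M=G/H$. The pull-back $\Omega\in\Lambda^2\fg^*$ of $\omega$ is closed and $\Ad(H)$-invariant, and its kernel is $\fh$. The map $x\mapsto\Omega(x,\cdot)$ is a $1$-cocycle for the coadjoint representation. It integrates to Souriau's cocycle
$$\theta:G\to\fg^*\,,\qquad\theta(gg')=\theta(g)+g\cdot\theta(g')\,.$$
The subgroup $\theta^{-1}(0)$ has Lie algebra $\fh$. We identify automorphisms of $\fg$ and of $G$. If an automorphism $\alpha$ preserves $\Omega$, then $\theta(\alpha g)=\alpha\cdot\theta(g)$, by uniqueness of $\theta$. For conjugation by $h\in H$ this reads
$$h\cdot\theta(g)=\theta(hgh^{-1})=\theta(h)+h\cdot\theta(g)-hgh^{-1}\cdot\theta(h)\,.$$
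Hence $\theta(h)$ is fixed by $G$, and $\Ad(H)$ lies in the real algebraic group
$$A=\{\alpha\in\operatorname{Aut}(\fg)\mid\alpha\cdot\Omega=\Omega,\ \ \alpha\cdot\theta(h)=\theta(h)\ \text{for all}\ h\in H\}\,.$$
For $\alpha\in A$ and $h\in H$ we have $\theta(h^{-1}\alpha(h))=0$. By connectedness, $h^{-1}\alpha(h)\in H^0$ if $\alpha\in A^0$. Thus $A^0$ preserves $H$, and $G\rtimes A^0$ acts symplectically on $M$ with stabilizer $H\rtimes A^0$.

The homomorphism $H\rtimes A^0\to A$, $(h,\alpha)\mapsto\Ad_h\circ\,\alpha$, has open image, and its kernel acts trivially on $M$. So the stabilizer in the effective quotient $G^+$ of $G\rtimes A^0$ is a quotient of an open subgroup of $A$. A real algebraic group has finitely many components.\qed

If $\pi_1(M)$ is finite, the stabilizer already has finitely many components and we take $G^+=G$.

\subsection{Three lemmata on Hamiltonian spaces}

A \emph{Hamiltonian $Q$-space} is a symplectic $Q$-manifold $F$ with an equivariant moment map $\mu:F\to\fq^*$. The group need not be connected. If the action is transitive, then $\mu$ is an immersion and determines the symplectic form. If $Q$ is a closed subgroup of $E$, the \emph{induced space} is
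\begin{equation}\label{eq:ind}
\Ind_Q^EF=(T^*E\times F)\red Q=E\times_Q\{(\eta,z)\in\fe^*\times F\mid\eta|_\fq=\mu(z)\}\,,
\end{equation}
with moment map $[e,\eta,z]\mapsto\Ad_e^*\eta$. It fibres over $E/Q$, and the fibre is an affine bundle over $F$. Induction can be done in stages: $\Ind_Q^E\Ind_{Q_1}^Q=\Ind_{Q_1}^E$ \cite[Theorem 2.1]{RZ}.

\begin{Lem}\label{lem:abelian}
Let $F$ be a Hamiltonian $Q$-space on which $Q^0$ is transitive, and $\fa\subset\fq$ an $\Ad(Q)$-invariant subspace whose Hamiltonians Poisson commute. Fix $x\in F$ and set $\xi=\mu(x)$. Let $Q'$ be the stabilizer of $\xi|_\fa$ and $Q_1=(Q')^0Q_x$. Then $F\cong\Ind_{Q_1}^QF_1$ for a Hamiltonian $Q_1$-space $F_1$ on which $Q_1^0$ is transitive.
\end{Lem}
\pf We have $F=Q\times_{Q_1}Z$ with $Z=Q_1^0\cdot x$, and $\fq_1=\{y\in\fq\mid\xi([y,\fa])=0\}$ contains $\fa$. The map $\delta(u)=\ad_u^*\xi$ sends $\fa$ onto the annihilator $\fq_1^\perp\subset\fq^*$ and vanishes on $[\fa,\fa]$.

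For $z\in Z$ we have $\mu(z)|_\fa=\xi|_\fa$, whence $\ad_u^*\mu(z)=\delta(u)$ for all $u\in\fa$. Since $\mu$ is an immersion, $\ker\delta$ acts trivially on $Z$. So the vector group $\fa/\ker\delta=\fq_1^\perp$ acts on $Z$, with $\mu(v\cdot z)=\mu(z)+v$. This action is free and proper.

A vector tangent to $Z$ lies in the kernel of $\omega|_Z$ if and only if $d\mu$ sends it to $\fq_1^\perp$, that is, if and only if it is tangent to a $\fq_1^\perp$-orbit. Hence $F_1=Z/\fq_1^\perp$ is a Hamiltonian $Q_1$-space, with moment map $\mu_1$ induced by $\mu|_{\fq_1}$. The map $z\mapsto(\mu(z),[z])$ identifies $Z$ with $\{(\eta,z_1)\mid\eta|_{\fq_1}=\mu_1(z_1)\}$. We obtain an equivariant diffeomorphism $F\to\Ind_{Q_1}^QF_1$. It preserves the moment maps, so it is symplectic.\qed

\begin{Lem}\label{lem:heis}
Let $Q$ act symplectically on a connected manifold $F$. Let $\fh\subset C^\infty(F)$ be a $Q$-invariant Heisenberg algebra, with centre the constants and with complete Hamiltonian vector fields. Then $F$ is equivariantly a symplectic product $V\times F'$, where $Q$ acts affinely on the symplectic vector space $V$, and $\fh$ acts by translations on $V$ and trivially on $F'$.
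\end{Lem}
\pf Evaluation is an equivariant map from $F$ to $V=\{\lambda\in\fh^*\mid\lambda(1)=1\}$. The vector group $\fh/\R$ acts on $F$, and simply transitively on $V$. Hence $F=V\times F'$, where $F'$ is the orbit space. The orbits are symplectically orthogonal to the fibres of $F\to V$, and $\omega$ is invariant, so the product is symplectic.\qed

\begin{Lem}\label{lem:gauge}
Let $F$ be a Hamiltonian $Q$-space, $\one\in\fq$ an $\Ad(Q)$-fixed element with Hamiltonian $1$, and $W$ a manifold. Then $(T^*(W\times Q)\times F)\red Q=T^*W\times F$. A diffeomorphism of $W\times Q$ of the form
$$(w,q)\mapsto\big(\varphi(w),\exp(c(w)\one)\,l\,q\big)\,,\qquad c\in C^\infty(W)\,,\quad l\in Q\,,$$
induces on this space the map $(\alpha,z)\mapsto(\varphi_*(\alpha-dc),l\cdot z)$.
\end{Lem}
\pf The identification is given by the slice $q=1$. The Liouville form of $T^*(W\times Q)$ is $\alpha+\eta(q^{-1}dq)$. The diffeomorphism adds $dc\,\one$ to $q^{-1}dq$, and $\eta(\one)=1$ on the zero level. This gives the first component. Returning to the slice applies $\exp(c\one)l$ to $z$, and $\exp(c\one)$ acts trivially on $F$.\qed

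\subsection{The universal covering as an induced space}\label{sec:E}

From now on we write $G$ for $G^+$. Thus $M=G/H$, the action is effective, and $H$ has finitely many components.

Let $X$ be the universal covering of $M$ and $\Gamma$ its deck group. Let $\fe\subset C^\infty(X)$ be the Lie algebra of all Hamiltonians of the lifted vector fields of $\fg$. It is a central extension of $\fg$ by the constants $\R\one$. The group $\Gamma$ acts on $\fe$, changing each function by a constant. We set
$$E=E^0\rtimes\Gamma\,,$$
where $E^0$ is the simply connected group of $\fe$. With evaluation as moment map, $X$ is a Hamiltonian $E$-space.

Let $\pi:E\to G$ be the natural projection, trivial on $\Gamma$, and let $C=\ker\pi$. Then $C^0=\exp(\R\one)\cong\R$ is central and $E/C^0=\widetilde G\times\Gamma$. The group $C$ acts on $X$ by deck transformations. It therefore acts trivially on $\fg$ and on $[\fe,\fe]$.

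\begin{Prop}\label{prop:induced}
There is a closed subgroup $Q\subset E$ containing $C^0$ such that
$$X\cong\Ind_Q^E(V_0\times\cO)\,.$$
Here $Q$ acts affinely on the symplectic vector space $V_0$, and $\cO$ is a connected covering of a coadjoint orbit of a semisimple Lie algebra $\fs$, on which $Q$ acts by lifts of automorphisms of $\fs$. Moreover:
\begin{enumerate}
\item $G_1=\pi(Q)$ is closed in $G$ and has finitely many components;
\item the linear action of $Q$ on $V_0$ and its action on $\fs$ factor through $G_1$, and $\fs$ is the algebra of vector fields induced by $\fg_1$ on $\cO$.
\end{enumerate}
\end{Prop}
\pf Consider the presentations $X\cong\Ind_Q^EF$ in which $Q\supset C^0$ and $\pi(Q)$ are closed and $Q^0$ is transitive on $F$. One of them is $Q=E$, $F=X$. Choose one with $\dim Q$ minimal.

The fibre of $X\to E/Q$ is connected and $Q$-homogeneous, so $Q=Q^0E_x$ for a point $x$ of this fibre. Since $\pi(E_x)$ is the stabilizer of a point of $M$, claim 1 holds.

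Let $\fn=[\fq,\operatorname{rad}\fq]$. It is a nilpotent ideal and $\fq/\fn$ is reductive. Let $\fh\subset C^\infty(F)$ be the nilpotent Lie algebra spanned by the constants and the Hamiltonians of $\fn$. We claim:
\begin{equation}\label{eq:claim}
\text{every $Q$-invariant commutative subspace $\fb\subset\fh$ consists of constants.}
\end{equation}
Otherwise, apply Lemma \ref{lem:abelian} to the preimage $\fa\subset\fn$ of $\fb+\R$. We get $X\cong\Ind_{Q_1}^EF_1$ with $\dim Q_1<\dim Q$. Since $\fa\subset[\fe,\fe]$, the action of $Q$ on $\fa$ factors through $\pi(Q)$. Hence $\pi(Q')$ is a stabilizer in $\pi(Q)$ and is closed. So is its open subgroup $\pi(Q_1)$. This contradicts minimality.

Let $\fz/\R$ be the centre of $\fh/\R$. By the Jacobi identity $\fz$ commutes with $[\fh,\fh]$, so \eqref{eq:claim} gives $\fz\cap([\fh,\fh]+\R)=\R$. Every nonzero ideal of the nilpotent algebra $\fh/\R$ meets its centre, hence $[\fh,\fh]\subset\R$. The centre of $\fh$ is $\R$, again by \eqref{eq:claim}. Thus $\fh$ is $\R$ or a Heisenberg algebra, and Lemma \ref{lem:heis} gives $F=V'\times F'$.

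The reductive algebra $\fq/\fn$ acts transitively on $F'$ by Hamiltonian vector fields. The Hamiltonians of its centre have constant brackets with each other, and they commute with those of its semisimple part, which is perfect. If one of them commutes with all the others, it is constant by transitivity. So Lemma \ref{lem:heis} applies again: $F'=V''\times\cO$, and $\fq$ induces on $\cO$ a transitive semisimple algebra $\fs$, normalized by $Q$. The unique equivariant moment map $\cO\to\fs^*$ is a covering of an orbit. We set $V_0=V'\times V''$.

The translation spaces of $V'$ and $V''$, as well as $\fs$, are $Q$-invariant subquotients of $\fg$. This gives claim 2.\qed

\section{Reduction to a maximal compact subgroup}\label{sec:3}

\subsection{A slice on which the characters are linear}

We use the following theorem of Mostow \cite{Mo}. \emph{Let $G_1$ be a closed subgroup with finitely many components of a connected Lie group $G$, and let $K_1\subset K$ be maximal compact subgroups of $G_1$ and $G$. Then $G/G_1$ is $K$-equivariantly diffeomorphic to a vector bundle $K\times_{K_1}W$, with $K/K_1$ as zero section.}

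We need a version adapted to the characters of $\fg$, which we regard as closed bi-invariant $1$-forms on $G$. It is what allows us to treat actions that are not Hamiltonian on $M$.

\begin{Lem}\label{lem:slice}
There are a $K_1$-module $W$ and a smooth map $\bar s:W\to G$ with $\bar s(0)=1$ such that:
\begin{enumerate}
\item $\bar s(kw)=k\bar s(w)k^{-1}$ for all $k\in K_1$;
\item $[k,w]\mapsto k\bar s(w)G_1$ is a diffeomorphism $K\times_{K_1}W\to G/G_1$;
\item $\bar s^*\chi$ has constant coefficients for every character $\chi$ of $\fg$.
\end{enumerate}
\end{Lem}
\pf Let $\rho:\fg\to\fg/[\fg,\fg]$ be the projection. By averaging, we can choose $K$-fixed elements $x_1,\dots,x_r\in\fg$, central elements $y_j$ of $\fk$, and $K_1$-fixed elements $z_m\in\fg_1$ with two properties. The $\rho(y_j),\rho(z_m)$ form a basis of $\rho(\fk)+\rho(\fg_1)$, and the $\rho(x_i)$ complete it to a basis of $\rho(\fg)$.

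The coordinates along the $\rho(x_i)$ define a homomorphism $\fg\to\R^r$. It vanishes on $\fk$, so it integrates to $G\to\R^r$. The kernel $G'$ is connected and contains $K$ and $G_1$. Mostow's theorem gives $G'/G_1=K\times_{K_1}W'$.

Choose a connection on $G'\to G'/G_1$ invariant under left translations by $K_1$, and lift the rays of $W'$ horizontally from $1$. We get a map $s':W'\to G'$ satisfying 1 and 2 for $G'$. Then
$$s'^*\rho=\sum da_j\,\rho(y_j)+\sum db_m\,\rho(z_m)\,,$$
with $K_1$-invariant functions $a_j,b_m$ vanishing at $0$. We put $W=\R^r\oplus W'$ and
$$\bar s(t,w)=\exp\Big(\sum t_ix_i\Big)\exp\Big(-\sum a_j(w)y_j\Big)\,s'(w)\,\exp\Big(-\sum b_m(w)z_m\Big)\,.$$
Property 1 is clear, and $\bar s^*\rho=\sum dt_i\,\rho(x_i)$ gives 3. As for 2, the last factor lies in $G_1$. The second factor amounts to the diffeomorphism $[k,w]\mapsto[k\exp(-\sum a_j(w)y_j),w]$ of $K\times_{K_1}W'$. The first factor commutes with $K$ and gives $G/G_1\cong\R^r\times G'/G_1$.\qed

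We apply this to the group $G_1$ of Proposition \ref{prop:induced}, and set
$$\hK=\pi^{-1}(K)\,,\qquad\hL=\hK\cap Q\,.$$
Then $\pi(\hL)=K_1$ and $\hK/C^0=\widetilde K\times\Gamma$, where $\widetilde K$ is the universal covering of $K$.

\begin{Prop}\label{prop:compact}
There is a $\hK$-equivariant symplectomorphism
$$X\cong\Ind_{\hL}^{\hK}(V\times\cO)\,,\qquad V=T^*W\times V_0\,,$$
where $\hL$ acts affinely on $V$. The linear part of this action and the action on $\fs$ factor through $K_1$. If $\fs$ is compact, then $\hL^0$ induces all of $\fs$ on $\cO$.
\end{Prop}
\pf The group $\hK$ acts on $[\fe,\fe]+\R\one$ through $K$. By averaging on this subspace and then extending, we find $\lambda\in\fe^*$ such that
\begin{equation}\label{eq:lambda}
\lambda(\one)=1\,,\qquad\Ad_k^*\lambda-\lambda\ \text{ is a character of $\fg$ for all }k\in\hK\,.
\end{equation}
As a left-invariant form, $\lambda$ is a connection on the $\R$-bundle $E^0\to\widetilde G$. Let $s:W\to E^0$ be the lift of $\bar s$ with $s(0)=1$ which is horizontal along rays. By Lemma \ref{lem:slice}(1), for $l\in\hL$,
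$$l\,s(w)\,l^{-1}=s(lw)\exp(c_l(w)\one)\,,\qquad c_l(0)=0\,.$$
Replace $w$ by $tw$ and evaluate $\lambda$ on the velocities of both sides. The right side gives $\frac{d}{dt}c_l(tw)$. The left side gives $(\bar s^*\chi)(w)$, where $\chi=\Ad^*_{l^{-1}}\lambda-\lambda$. By \eqref{eq:lambda} and Lemma \ref{lem:slice}(3), \emph{each $c_l$ is linear}.

The map $[k,w]\mapsto ks(w)Q$ from $\hK\times_{\hL}W$ to $E/Q$ is a lift, to coverings, of the diffeomorphism of Lemma \ref{lem:slice}(2). It is onto, because $C\subset\hK$. For injectivity it is enough to consider $g\in C$ with $gs(w)Q=s(w)Q$. Since $s(w)^{-1}gs(w)\in gC^0$, we get $g\in\hL$, and $[g,w]=[1,w]$. So the map is a diffeomorphism.

Consequently $(k,w,q)\mapsto ks(w)q$ identifies $E$, as a $\hK\times Q$-manifold, with the quotient of $\hK\times W\times Q$ by the action
$$l\cdot(k,w,q)=\big(kl^{-1},\,lw,\,\exp(c_l(w)\one)\,l\,q\big)$$
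of $\hL$. The cotangent bundle of a quotient is the reduction of the cotangent bundle, hence
$$X\cong\big(T^*\hK\times T^*(W\times Q)\times V_0\times\cO\big)\red(\hL\times Q)\,.$$
We reduce first by $Q$. Lemma \ref{lem:gauge} gives the stated presentation. The action on $T^*W$ is affine because $dc_l$ is constant, and its linear part factors through $K_1$. For $V_0$ and $\fs$ we use Proposition \ref{prop:induced}(2).

If $\fs$ is compact, it lifts to a compact semisimple subalgebra of $\fg_1$. This is conjugate to a subalgebra of $\fk_1$, which proves the last claim.\qed

\subsection{Proof of Theorem \ref{thm:1}}

Since $K_1$ is compact, it preserves a compatible Hermitian structure on $V$ and commutes with a Cartan involution of $\fs$.

By \eqref{eq:ind}, $X$ is the base of a principal $\hL$-bundle $P\subset T^*\hK\times V\times\cO$, on which $\eta(\one)=1$. The quotient of the hypersurface $\{\eta(\one)=1\}\subset T^*\hK$ by left translations by $C$ is $K\times(\lambda+\fk^*)$. The induced $2$-form is that of $T^*_\sigma K$ with $\sigma=d\lambda$. By \eqref{eq:lambda}, $\sigma$ is bi-invariant and $\hL$ acts on $T^*_\sigma K$ as required in the definition, with $\chi_l=\Ad_l^*\lambda-\lambda$.

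Let $\Delta$ be the kernel of the action of $E$ on $X$. Then $C^0\subset\Delta\subset C\cap\hL$ and $C/\Delta=\Gamma$. The group $\Delta$ acts trivially on $\fe$, hence on $T^*_\sigma K$ and $T^*W$. It also acts trivially on $V_0\times\cO$, which is a quotient of a submanifold of $X$. So $L=\hL/\Delta$ acts on the three factors of \eqref{eq:standard}, and it is a covering group of $K_1$.

The zero level of the moment map of $L$ is $C\backslash P$. This is the quotient of the principal $L$-bundle $\Delta\backslash P\to X$ by the lifted action of $\Gamma$. It is therefore a principal $L$-bundle over $\Gamma\backslash X=M$, which proves the first assertion.

If $\Gamma$ is finite, then $\hK/\Delta$ and $L$ are compact. We can choose $\lambda$ fixed by $\hK$, so that $\sigma=0$ and $\chi_l=0$, and take a fixed point of $L$ as origin of $V$.\qed

\subsection{Proof of Corollaries \ref{cor:kahler} and \ref{cor:levi}}

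\noindent{\it Proof of Corollary \ref{cor:kahler}.} Every compact subgroup of $G$ is conjugate into $K$. The reduction of a K\"ahler manifold by a group of holomorphic isometries, acting freely and properly on the zero level, is K\"ahler \cite{HKLR}. So it suffices to find invariant K\"ahler structures on the factors of \eqref{eq:standard}. For $V$ there is nothing to prove.

Write $\widetilde K=K_0\times\R^r$ with $K_0$ compact semisimple. The form $\sigma$ comes from a constant form on $\R^r$. Hence the universal covering of $T^*_\sigma K$ is the product of $T^*K_0$ and a symplectic vector space, and all our groups act on the latter by translations. We take a constant complex structure on it, and the bi-invariant K\"ahler structure on $T^*K_0\cong K_0^\C$ \cite[\S1.2]{Bie}.

For $\cO$ we use a known argument, due to Vergne \cite{Ve} for nilpotent orbits; see \cite[\S3]{Bie}. Let $\fu\subset\fs^\C$ be the compact form given by the Cartan involution. By the theorem of Biquard and Kovalev \cite{Biq,Kov}, every adjoint orbit of $\fs^\C$ is hyperk\"ahler, with $\omega_2+i\omega_3$ its Kirillov form. The orbit is identified, by $(T_2+iT_3)(0)$, with a moduli space of $\fu$-valued solutions $(T_0,\dots,T_3)$ of Nahm's equations with $T_1\to0$ at infinity. The other boundary data are determined by the orbit up to conjugacy.

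Automorphisms of $\fu$, and the change of sign of $T_1$ and $T_3$, preserve the equations and the $L^2$-metric. So every automorphism of $\fu$, extended linearly or antilinearly to $\fs^\C$, maps orbits isometrically to orbits. It preserves $\omega_2$, hence also the complex structure $I_2$. Applying this to conjugation with respect to $\fs$, we see that a real orbit is open in an $I_2$-complex fixed submanifold. The resulting K\"ahler structure lifts to $\cO$. It is $L$-invariant, since $L$ preserves $\fs$ and $\fu$.\qed

\noindent{\it Proof of Corollary \ref{cor:levi}.} If the Levi factor of $G$ is compact, then $\fs$ is compact and $\cO$ is a flag manifold. The kernel of $L\to K$ acts trivially on all three factors, and freely on the zero level, so it is trivial. The moment map on $V\times\cO$ is the sum of the standard one on $V$ and a moment map on $\cO$. By Proposition \ref{prop:compact}, $L^0$ is transitive on $\cO$, so the latter map identifies $\cO$ with a coadjoint orbit of $L$.

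Conversely, let such data be given. By the Peter--Weyl theorem, there is a finite-dimensional $K$-invariant space $\mathcal S$ of $L$-equivariant maps $K\to V$ whose values at $1$ span $V$. There is also a finite-dimensional $K$-invariant space $\mathcal F\subset C^\infty(K/L)$ which contains $\omega_V(\mathcal S,\mathcal S)$ and whose differentials span the cotangent spaces. The functions
$$f(k)+\omega_V(s(k),v)\,,\qquad f\in\mathcal F,\ s\in\mathcal S\,,$$
are $L$-invariant, form a nilpotent Lie algebra, and have complete flows. They generate a group $N$, and $K\ltimes N$ acts on the reduced space. The group $K$ is transitive on $K\times_L\cO$. The group $N$ is transitive on the fibres over $K\times_L\cO$, since $\mathcal S$ translates $V$ and $\mathcal F$ translates the covectors.\qed

\section{Classification of homogeneous symplectic $4$-manifolds}\label{sec:4}

We use a standard fact. Suppose a symplectic manifold fibres over $B$ with Lagrangian fibres, and the flows of functions on $B$ define simply transitive actions of the cotangent spaces on the fibres. Then any section identifies it with a twisted cotangent bundle of $B$, which depends only on the class of the twist in $H^2(B,\R)$.

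Let $(q_1,q_2,p_1,p_2)$ be linear Darboux coordinates. We call $U/\Lambda$ a \emph{flat quotient} in either of two cases:
\begin{itemize}
\item $U$ is $\R^4$ or an open half-space, and $\Lambda$ is a discrete group of translations preserving $U$;
\item $U=\{p_1>0,\,p_2>0\}$, and $\Lambda$ is a subgroup of the lattice $\Z^2$ of the $q$-plane.
\end{itemize}

\subsection{Semisimple groups}\label{sec:ss}

The complex simple Lie algebras with a nonzero orbit of dimension at most $4$ are $\fsl_2(\C)$, $\fsl_3(\C)$ and $\fsp(\C^4)$. In $\fsl_3(\C)$ these orbits consist of sums of a scalar and a matrix of rank one. In $\fsp(\C^4)$ they consist of matrices of rank one. In both cases they have dimension $4$; see \cite{CM}.

We depart from the simply connected coverings of $2$-dimensional real orbits. The algebra $\fsu_2$ gives $S^2$. For $\fsl_2(\R)$ we use action-angle coordinates for $\mathfrak{so}_2$.
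\begin{itemize}
\item An elliptic orbit is $\C$.
\item The covering of a hyperbolic orbit is the $(q,p)$-plane.
\item The covering of a nilpotent orbit is the half-plane $\{p>0\}$, which is also the universal covering of $\R^2\setminus0$.
\end{itemize}
In the last two cases the deck group is generated by $q\mapsto q+1$. Lifts of automorphisms commuting with the Cartan involution act by rotations in the first case, by $(q,p)\mapsto\pm(q+c,p)$ in the second, and by translations in the third.

\begin{Lem}\label{lem:ss}
If $\dim M=4$ and $\fg$ is semisimple, then $M$ is a flat quotient or occurs in items 1--3 of Theorem \ref{thm:2}. The group $\pi_1(M)$ has order $4$ only if $M$ is the orbit of nilpotent rank one matrices of $\fg=\fsl_3(\R)$.
\end{Lem}
\pf The manifold $M$ covers an orbit, and $\fg^\C$ is $\fsl_2(\C)\oplus\fsl_2(\C)$, $\fsl_3(\C)$ or $\fsp(\C^4)$.

(i) If $\fg$ is a sum of two $3$-dimensional ideals, then $X$ is a product of two of the above surfaces and $\Gamma$ lies in the product of their deck groups. We get a flat quotient, or $S^2\times\Sigma$ with $\Sigma=S^2$, $\R^2$, $T^*S^1$ or $S^1\times\R_+\cong\R^2\setminus0$.

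(ii) Let $\fg=\fsl_2(\C)$ or $\fsl_3(\R)$. The orbit consists of the trace-free parts of the nonzero matrices $v\otimes\varphi$ with $\varphi(v)=c$. It is thus obtained by reducing $T^*(\C^2\setminus0)$ or $T^*(\R^3\setminus0)$ by the scalars at level $c$, and deleting the zero section if $c=0$.

For $\fsl_2(\C)$ and $c\neq0$ we get $T^*_aS^2$. Here $a$ is a nonzero real-linear function of $c\in\C$, so every real $a$ occurs. For $c=0$ we get the nilpotent orbit $T^*S^2\setminus0\cong(\R^4\setminus0)/\pm1$. For $\fsl_3(\R)$ and $c\neq0$ we get $T^*\R P^2$, since $H^2(\R P^2,\R)=0$; its double covering is $T^*S^2$. For $c=0$ we get $T^*\R P^2\setminus0$. Its fundamental group is $\Z_4$, and its proper coverings are $T^*S^2\setminus0$ and $\R^4\setminus0$.

(iii) If $\fg=\fsu_3$, then $M=\C P^2$.

(iv) If $\fg=\fsu_{2,1}$, the orbit consists of the trace-free parts of the matrices $\pm i\,v\langle v,\cdot\rangle$, with fixed sign and fixed $\langle v,v\rangle=c$. Up to the sign of the form, it is the reduced space
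$$\{(z,w)\in(\C^2\times\C)\setminus0\mid|z|^2-|w|^2=c\}/\mathrm U_1\,.$$
For $c\leq0$, the slice $w>0$ identifies it with $\C^2$ if $c<0$, and with $\C^2\setminus0$ if $c=0$. For $c>0$ it is the symplectic blow-up of $\C^2$. These spaces are simply connected, and complex conjugation reverses the sign of the form.

(v) The non-split real forms of $\fsp(\C^4)$ consist of quaternionic matrices, which have even complex rank. The split form gives the orbit $(\R^4\setminus0)/\pm1$.\qed

\subsection{Arbitrary groups}

\begin{Lem}\label{lem:general}
If $\dim M=4$ and $\fg$ is not semisimple, then $M$ is a flat quotient, $T^*_aS^2$, $T^*\R P^2$, or $S^2\times\Sigma$ with $\Sigma=\R^2$, $T^*S^1$ or $T^2$.
\end{Lem}
\pf We use Proposition \ref{prop:compact}. Since $X\to B=\hK/\hL$ has connected fibres, $B$ is connected and simply connected. The group $\widetilde K=K_0\times\R^r$ is transitive on $B$, and
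$$2\dim B+\dim V+\dim\cO=4\,.$$
If $\dim\cO=4$, then $X=\cO$ and $\fg=\fs$, which is excluded. So $\dim\cO\leq2$. Either $B=S^2$ with $K_0$ acting as $\mathrm{SO}_3$, or $K_0$ acts trivially and $B=\R^d$ with $d\leq2$.

\emph{Case $B=S^2$.} Here $V$ and $\cO$ are points, so $X$ is a twisted cotangent bundle of $S^2$. The group $\Gamma$ commutes with $K_0$, hence acts on $S^2$ by $\pm1$. An element acting trivially on $S^2$ is a fibre translation by an $\mathrm{SO}_3$-invariant $1$-form, so it is trivial. Therefore $M=X$, or $M$ is a twisted cotangent bundle of $\R P^2$, that is, $T^*\R P^2$.

\emph{Case $B=\R^d$.} Choose a subspace $\R^d\subset\R^r$ acting simply transitively on $B$, and lift it linearly, $u\mapsto\hat u$, to the Lie algebra of $\hK$. Then $u\mapsto\exp\hat u$ is a section of $\hK\to B$. The brackets of the $\hat u$ are constants, and $\gamma\in\Gamma$ changes $\hat u$ by a constant. Hence
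$$\gamma\exp\hat u=\exp\big(\hat u+\widehat{\tau(\gamma)}\big)\exp(c_\gamma(u)\one)\,l_\gamma\,,$$
where $c_\gamma$ is linear, $\tau:\Gamma\to\R^d$ is a homomorphism, and $l_\gamma=\exp(-\widehat{\tau(\gamma)})\,\gamma\in\hL$. By Lemma \ref{lem:gauge},
$$X=T^*\R^d\times V\times\cO\,,$$
and $\gamma$ acts by a translation on the first factor and by $l_\gamma$ on the others. In particular $\cO$ is simply connected.

The group $\tau(\Gamma)$ is discrete, since it consists of deck transformations of $B\to K/K_1$. If $\tau(\gamma)=0$, then $\pi(l_\gamma)=1$, so $l_\gamma$ is a translation on $V$ and a deck transformation on $\cO$.

If $\cO=S^2$, then $l_\gamma$ commutes with $\hL^0$ modulo $C^0$. It thus commutes with all rotations of $\cO$, and acts trivially on $\cO$. So $M$ is the product of $S^2$ and a quotient of the plane by translations.

Otherwise $X$ is $\R^4$ or a half-space. By \S\ref{sec:ss}, $\Gamma$ acts by translations, except possibly when $d=1$ and $V\times\cO=\C$. In that case the $l_\gamma$ are unitary motions of $\C$. Their linear parts are $e^{i\alpha\tau(\gamma)}$ for some $\alpha\in\R$, because $\tau(\Gamma)$ is cyclic. Suppose they are not all trivial.

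By Mostow's theorem, $M$ is homotopy equivalent to a homogeneous space of $K$. This space is aspherical, hence a torus, and $\Gamma$ is abelian. So the $l_\gamma$ have a common fixed point, which we take as origin. With the appropriate sign, the map
$$(q,p,z)\mapsto\big(q,\ p\pm\tfrac12\alpha|z|^2,\ e^{-i\alpha q}z\big)$$
is symplectic and conjugates $\Gamma$ to a group of translations. Thus $M$ is a flat quotient.\qed

\subsection{Flat quotients}

\begin{Lem}\label{lem:flat}
Up to symplectomorphism, the flat quotients are $\R^4$ and the manifolds in items 4--6 of Theorem \ref{thm:2}. Each carries a flat homogeneous Fedosov structure.
\end{Lem}
\pf Assume first that $\Lambda$ is isotropic. In suitable Darboux coordinates, $\Lambda$ lies in the $q$-plane and $U=\R^2\times D$, where $D$ is the $p$-plane, a half-plane or a quadrant. (If $U$ is a half-space, $\Lambda$ and the characteristic direction of $\partial U$ span an isotropic subspace.)

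If $\Lambda$ has rank $2$, we get exactly item 5. The sector is rational because $\Lambda$ has finite index in $\Z^2$, and every rational sector arises in this way.

If $\Lambda$ has rank at most $1$, we view $U$ as $T^*D$ and use cotangent lifts of diffeomorphisms. In rank $0$ we get $\R^4$. In rank $1$, the group $\Lambda$ is generated by the fibre translation by $df$ for a linear function $f$ on $D$. Choose a diffeomorphism $D\cong f(D)\times\R$ with first component $f$. It gives $U/\Lambda\cong(S^1\times f(D))\times\R^2$, where $f(D)$ is a line or a half-line. These are the first two manifolds of item 4.

If $\Lambda$ is not isotropic, then $U$ is $\R^4$ or a half-space. In rank $2$, the quotient is the product of a symplectic torus with a plane or a half-plane, and a half-plane is symplectomorphic to $\R^2$. Ranks $3$ and $4$ give item 6.

For the second claim, the case $U=\R^4$ is clear. The half-plane $\{p>0\}$, as the universal covering of $\R^2\setminus0$, has a flat Fedosov structure. It is invariant under the transitive group $\widetilde{\mathrm{SL}}_2(\R)$ and under the translation $q\mapsto q+1$, which commutes with this group. The product of two copies settles the case $U=\{p_1>0,\,p_2>0\}$.

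Let $U$ be a half-space. The linear forms on $\partial U$ with integer values on $\Lambda$ span the dual space, so one of them is nonzero on the characteristic direction. Up to sign, it is the restriction of $q_1$ for some Darboux coordinates with $U=\{p_1>0\}$. Then $\Lambda\subset\Z\times\R^2$ preserves the product connection on $\{p_1>0\}\times\R^2$ and commutes with the transitive group $\widetilde{\mathrm{SL}}_2(\R)\times\R^2$.\qed

Two members of item 4 are diffeomorphic and exact, and symplectic rigidity is needed to separate them.

\begin{Lem}\label{lem:chekanov}
The manifolds $T^*S^1\times\R^2$ and $(\R^2\setminus0)\times\R^2$ are not symplectomorphic.
\end{Lem}
\pf The first has a complete symplectic vector field which is not Hamiltonian, namely translation along the cotangent fibres. We show that the second, $Y=\{z_1\neq0\}\subset\C^2$, has none.

Use the coordinates $\vartheta=\arg z_1$, $m=|z_1|^2-|z_2|^2$ and $w=e^{i\vartheta}z_2$. Then
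$$Y=\{m+|w|^2>0\}\,,\qquad\omega=\tfrac12\,dm\wedge d\vartheta+\tfrac i2\,dw\wedge d\bar w\,.$$
Consider the Lagrangian tori
$$T_t=\{m=t(1-t),\ |w-2t|=1\}\subset Y\,,\qquad0\leq t\leq1\,.$$
Here $T_0$ is the Clifford torus and $T_1$ is the Chekanov torus. They are not Hamiltonian isotopic in $\C^2$ \cite{Ch,EP}.

The Liouville class of $T_t$ differs from that of $T_0$ by $\frac12t(1-t)[d\vartheta]$, and $[d\vartheta]$ generates $H^1(Y,\R)$. Suppose $Y$ had a complete non-Hamiltonian symplectic flow $\phi$. After rescaling time, the tori $\phi_{t(1-t)}(T_t)$ would have constant Liouville class. This exact Lagrangian isotopy from $T_0$ to $T_1$ would extend to a Hamiltonian isotopy of $\C^2$, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:2}}

By Lemmata \ref{lem:ss}--\ref{lem:flat}, every homogeneous symplectic $4$-manifold is in the list. We may assume $a\geq0$, since the antipodal map identifies $T^*_aS^2$ with $T^*_{-a}S^2$. Conversely, each member of the list is a product of homogeneous surfaces, a flat quotient, or a covering of an orbit found in the proof of Lemma \ref{lem:ss}. So it is homogeneous.

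It remains to separate the families. Those of items 1 and 2 are distinguished from each other, and from the rest, by their homotopy groups and intersection forms. Homotopy groups also separate the remaining families, except for four pairs:
\begin{itemize}
\item $S^2\times T^*S^1$ and $S^2\times(\R^2\setminus0)$, of which only the second has an end of finite volume;
\item $T^3\times\R$ and $T^3\times\R_+$, which are separated in the same way;
\item $T^2\times\R^2$ and $T^2\times D$, of which only the second is exact;
\item the pair of Lemma \ref{lem:chekanov}.
\end{itemize}

The areas, and the skew form in item 6, are determined by $[\omega]$ and the cohomology ring. They in turn determine the model. In item 6 this follows from Witt's theorem, and from the fact that $-1$ preserves $\Lambda$ and exchanges the two half-spaces.

For item 5 we use the theorem of Benci and Sikorav \cite{Si}: if an exact symplectic embedding $T^n\times D\to T^n\times D'$ induces the identity on $H^1(T^n)$, then $D\subset D'$. Any symplectomorphism $T^2\times D\to T^2\times D'$ has these properties after composition with an element of $\mathrm{GL}_2(\Z)$ and a fibre translation. Applying the theorem to this composition and to its inverse shows that $D$ and $D'$ are equivalent.\qed

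\section{Homogeneous Fedosov structures in dimension four}\label{sec:5}

\subsection{Existence}

The canonical connection of a symmetric space is torsion free and makes all invariant tensors parallel. The following members of the list are symmetric spaces with invariant symplectic form, by the proof of Lemma \ref{lem:ss}:
$$\C P^2\,,\qquad T^*_aS^2=\mathrm{SL}_2(\C)/\C^*\,,\qquad T^*\R P^2=\mathrm{SL}_3(\R)/\mathrm{GL}_2(\R)\,,$$
and the blow-up $\mathrm{SU}_{2,1}/\mathrm U_{1,1}$ of $\C^2$.

On $\R^4\setminus0$ and on $T^*S^2\setminus0=(\R^4\setminus0)/\pm1$, the standard flat connection is invariant under the linear symplectic group. On the products $S^2\times\Sigma$ we take the product of the round connection with a round or flat one. Lemma \ref{lem:flat} covers the flat quotients. This proves the first assertion of Theorem \ref{thm:3}.

\subsection{The exceptional manifold}

Suppose that $M=T^*\R P^2\setminus0$ has a homogeneous Fedosov structure. Its automorphisms form a Lie group, whose identity component $G$ is transitive. Since $\pi_1(M)=\Z_4$ is finite, \S\ref{sec:4} applies to $G$ itself, without enlargement. By Lemmata \ref{lem:ss} and \ref{lem:general}, $\fg=\fsl_3(\R)$ and $M$ is the orbit of nonzero matrices $v\otimes\varphi$ with $\varphi(v)=0$.

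A vector field preserving a connection is linear in normal coordinates centred at any of its zeros. Its zero set is therefore locally a submanifold. We show that this fails for the vector field of $N=e_1\otimes e^3$ at the point $N\in M$.

Near this point write $v=(1,v_2,v_3)$ and $\varphi=(\varphi_1,\varphi_2,\varphi_3)$, with $\varphi_3\neq0$. Then $(v_2,v_3,\varphi_2,\varphi_3)$ are local coordinates, and $\varphi_1=-v_2\varphi_2-v_3\varphi_3$. The vector field vanishes where
$$[N,v\otimes\varphi]=v_3\,e_1\otimes\varphi-\varphi_1\,v\otimes e^3=0\,.$$
The entries $(1,3)$ and $(3,3)$ give $v_3\varphi_3=\varphi_1$ and $v_3\varphi_1=0$. So the equation is equivalent to $v_3=\varphi_1=0$, and the zero set is
$$\{v_3=0,\ v_2\varphi_2=0\}\,.$$
This is not a submanifold. The contradiction completes the proof of Theorem \ref{thm:3}.\qed

\end{document}
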